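\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\title{Sharp rates and a faster algorithm for heteroskedastic linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression from $n$ samples in $d$ dimensions when the labels have unknown and unequal noise levels, $m$ of which are at most $1$. Compton and Schramm recently gave a polynomial-time estimator with error $\tilde O(R^{1/3})$, where $R=\sqrt n\,d^{3/2}/m^2$, provided that $m$ exceeds $d^{3/4}n^{1/4}$ by a polylogarithmic factor.

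We give an algorithm with the \emph{optimal} error $O(R^{1/3})$ as soon as $m\ge Cd^{3/4}n^{1/4}$. It uses $O(nd)+\poly(d,\log n)$ arithmetic operations. It needs no bound on the regression vector, no knowledge of the noise scale, and no conditioning or sub-Gaussian assumption: a small-ball condition on the covariates suffices.

For Gaussian covariates we also determine the \emph{minimax rate} up to a constant factor for all $2d\le m\le n$. It is $R^{1/3}$ when $R\le1$, it is $R\log(eR)$ when $1\le R\le e^{m/d}$, and it is $(\sqrt{nd}/m)^{m/(m-d)}$ when $R\ge e^{m/d}$. In particular, the previously known lower bound of order $R$ is not tight. The same logarithmic factor is necessary in one-dimensional mean estimation.
\end{abstract}

\section{Introduction}

Labels collected from different sources are rarely of equal quality, and the quality of a given label is rarely recorded. An estimator then has to find the informative labels and fit the model at the same time. This paper determines, up to constant factors, how accurately this can be done in linear regression.

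\paragraph{Heteroskedastic linear regression.}
We observe pairs $(X_i,Y_i)$ with $Y_i=X_i^\top\beta+\eps_i$, where every error has its own unknown scale. In the Subset-of-Signals benchmark of Liang and Yuan \cite{LY20}, at least $m$ of the $n$ errors have variance at most $1$, and the other scales are arbitrary.

The best known result is due to Compton and Schramm \cite[Theorem 1.5]{CS26}. They assume that the covariates are sub-Gaussian and well-conditioned, and that $\norm\beta_2\le B$ for a known $B$. With $\mathsf L=\log(ndB/\delta)$, their algorithm runs in time $O(n^2d\,\mathsf L^2)$, and with probability $1-\delta$,
\begin{equation}\label{eq:cs}
m\gtrsim \mathsf L^5d^{3/4}n^{1/4}\quad\Longrightarrow\quad
\norm{\wh\beta-\beta}_2\lesssim \mathsf L^5\sqrt d\,(n/m^4)^{1/6}.
\end{equation}
They ask whether the dependence on $B$ can be removed. We remove it, along with the logarithmic factors and both assumptions on the covariates.

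\paragraph{Below the computational threshold.}
Compton and Schramm conjecture that the problem is computationally hard for $m\ll d^{3/4}n^{1/4}$, and they support this with a statistical query lower bound. In that range they prove an error lower bound of order $\sqrt n\,d^{3/2}/m^2$, and they leave the upper bound open. We show that the true rate is larger, and that it changes form once more when $m$ is of order $d\log(n/d)$.

\subsection{Preliminaries}\label{sec:prelim}
The covariates are i.i.d.\ copies of $X$, and $\Sigma=\E XX^\top$ is finite and invertible. We write $\norm u=(u^\top\Sigma u)^{1/2}$, $\norm g_*=(g^\top\Sigma^{-1}g)^{1/2}$ and $r_i(b)=Y_i-X_i^\top b$. We set $\sgn(0)=0$.

\begin{definition}[Small-ball condition]
For $K\ge2$, the covariates are \emph{$K$-small-ball} if $\Pp(|X^\top u|\ge\norm u/K)\ge1/K$ for all $u$. We call them \emph{sub-Gaussian} if also $\norm{X^\top u}_{\psi_2}\le K\norm u$ for all $u$.
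\end{definition}

The assumptions of \cite{CS26} imply both conditions, for a suitable $K$, by the Paley--Zygmund inequality. They also make $\norm\cdot$ equivalent to $\norm\cdot_2$. The small-ball condition and Chebyshev's inequality give
\begin{equation}\label{eq:annulus}
\Pp\bigl(\norm u/K\le|X^\top u|\le2\sqrt K\norm u\bigr)\ge1/(2K).
\end{equation}
The constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $K$. We treat measurability as usual in empirical process theory.

As in \cite{CS26}, the errors are independent of one another and of the covariates, and each is symmetric and unimodal. This means that $\eps_i=T_iU_i$, where $U_i$ is uniform on $[-1,1]$ and independent of $T_i\ge0$.

\begin{definition}
For $s\ge0$, the errors are \emph{$(m,s)$-good} if at least $m$ of them satisfy $\Pp(|\eps_i|\le s)\ge1/2$.
\end{definition}

An error of variance at most $1$ qualifies with $s=\sqrt2$.

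\paragraph{Expected counts.}
For the upper bounds we condition on $T_1,\dots,T_n$ and define
\[
n_i(w)=\Pp(|\eps_i|\le w)=\min\{1,w/T_i\},\qquad N(w)=\sum_in_i(w),\qquad F(w)=\#\{i:T_i\le w\},
\]
with $n_i\equiv1$ if $T_i=0$. For $a\ge1$ and any real $t$,
\begin{equation}\label{eq:N}
n_i(aw)\le a\,n_i(w),\qquad \Pp(|\eps_i+t|\le w)\le n_i(w).
\end{equation}
For $0<q\le n$, let $\omega(q)=\min\{w\ge0:N(w)\ge q\}$. Then $N(\omega(q))\ge q$, with equality if $\omega(q)>0$.

If $\Pp(|\eps_i|\le s)\ge1/2$ before conditioning, then $\Pp(T_i\le4s)\ge1/3$. Hence $(m,s)$-good errors satisfy $F(4s)\ge m/6$ with probability at least $1-e^{-m/24}$. Theorems \ref{thm:fast} and \ref{thm:below} both have $m\ge C\log(e/\delta)$. After a change of constants, their proofs may therefore assume that
\begin{equation}\label{eq:good}
F(s)\ge m.
\end{equation}

\subsection{Our contributions}

\paragraph{An optimal algorithm at the threshold.}
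Our first theorem improves \eqref{eq:cs}.

\begin{theorem}\label{thm:fast}
Let the covariates be $K$-small-ball and let $\delta\in(0,1/2]$. Put $D=d+\log(e/\delta)$ if they are sub-Gaussian, and $D=d\log(e/\delta)$ otherwise. There is a randomized algorithm, given only the samples and $K,D,\delta$, with the following guarantee. If the errors are $(m,s)$-good and $m\ge CD^{3/4}n^{1/4}$, then with probability at least $1-\delta$,
\[
\norm{\wh\beta-\beta}\le Cs\sqrt D\,(n/m^4)^{1/6}.
\]
The algorithm uses $O(nd)+\poly(d,\log(n/\delta))$ arithmetic operations, counting comparisons, roots and random draws.
\end{theorem}

The algorithm knows neither $m$ nor $s$, so it competes with the best pair $(m,s)$. Taking $s=0$ gives exact recovery in the planted linear regression problem of \cite{CS26} whenever $m\ge CD^{3/4}n^{1/4}$.

Here is the idea. As in \cite{CV24,CS26}, either few residuals lie in a window of width $s$, and then the good samples stand out, or many do, and then the signs of all the residuals are informative. We combine the two cases in one score function. We then narrow the window so that the \emph{number} of residuals in it halves each time, using fresh samples at every step. Splitting the samples evenly would cost a logarithm. However, the hardest steps are those with about $n^{1/3}m^{2/3}$ residuals in the window, and the sample requirement decays geometrically on both sides of that count. The total is therefore a convergent series. One halving of the count may shrink the width by an arbitrarily large factor. We cross such gaps with a small least absolute deviations (LAD) problem, and this removes the dependence on $B$.

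\paragraph{Estimation below the threshold.}
The next estimator is inefficient, but it also adapts to $m$ and $s$.

\begin{theorem}\label{thm:below}
Let the covariates be $K$-small-ball, let $\delta\in(0,1/2]$, and put $D=d+\log(e/\delta)$. There is an estimator, given only the samples and $K,\delta$, with the following guarantee. Let $\bar R=\max\{1,\sqrt n\,D^{3/2}/m^2\}$. If the errors are $(m,s)$-good and $m\ge CD\log(e\bar R)$, then with probability at least $1-\delta$,
\[
\norm{\wh\beta-\beta}\le Cs\,\bar R\log(e\bar R).
\]
\end{theorem}

\paragraph{The minimax rate.}
Let $X\sim N(0,I_d)$ and $\eps_i\sim N(0,\sigma_i^2)$. Let $r^*$ be the infimum of the radii that some estimator attains with probability $9/10$, for every $\beta$ and every $(\sigma_i)$ having at least $m$ entries at most $1$. Put
\[
\Gamma=\frac{\sqrt{nd}}m,\qquad R=\frac dm\,\Gamma=\frac{\sqrt n\,d^{3/2}}{m^2}.
\]

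\begin{theorem}\label{thm:minimax}
For all $2d\le m\le n$, up to universal constant factors,
\[
r^*\asymp\begin{cases}
R^{1/3},&R\le1,\\
R\log(eR),&1\le R\le e^{m/d},\\
\Gamma^{m/(m-d)},&R\ge e^{m/d}.
\end{cases}
\]
For $d<m<2d$ we have $(c\Gamma)^{m/(m-d)}\le r^*\le(C\Gamma)^{m/(m-d)}$.
\end{theorem}

The logarithm is the cost of a search. Suppose LAD locates $\beta$ within radius $r$. About $r^d$ unit balls remain, and each candidate fits about $\sqrt{nd}/r$ samples by chance. The $m$ good samples stand out against the luckiest candidate only if $m^2\gtrsim(\sqrt{nd}/r)\,d\log r$, which means $r\gtrsim R\log r$. The third regime begins when the chance counts fall below $m$, so that Poisson tails replace Gaussian ones.

\subsection{Related work}

\paragraph{Heteroskedastic estimation.}
Chierichetti, Dasgupta, Kumar and Lattanzi \cite{CDKL14} began the study of heteroskedastic mean estimation. Their upper bound $\tilde O(n^{m/(2(m-1))})$ for $m\le\log n$ has the exponent of our third regime at $d=1$. Median, modal and trimming estimators were analyzed in \cite{PJL22,DLLZ23,YL20}. Liang and Yuan \cite{LY20} proved lower bounds of order $(n/m^4)^{1/2}$ and $(n/m^4)^{1/6}$. Compton and Valiant \cite{CV24} matched these up to polylogarithmic factors, and Han, Shetty and Shkrob \cite{HSS26} did so by empirical Bayes methods. Remark \ref{rem:mean} shows that the first of these lower bounds misses a logarithm.

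The closest work is \cite{CS26}. From it we take the model, the use of windowed residual signs as a descent direction, and the lower bound for bounded $R$. The tests behind Theorem \ref{thm:below} are a localized variant of its symmetry tests.

\paragraph{Robust regression.}
Convex losses succeed once $m$ exceeds about $\sqrt{nd}$ \cite{dNS21,GL20}, and \cite{CS26} shows that they cannot give exact recovery below this. We use several standard tools: the small-ball method \cite{KM15}, confidence amplification by robust distance estimates \cite{HS16}, regression depth \cite{RH99} and least trimmed squares \cite{R84}. Our lower bound is a second moment argument in the style of \cite{RXZ19}.

\subsection{Discussion}
Theorem \ref{thm:fast} is optimal up to constants wherever it applies, for constant $\delta$. Several questions remain.

\paragraph{Computation.}
We do not settle the hardness conjecture of \cite{CS26}. We have also not optimized the polynomial in $d$, so our running time improves on theirs only when $n$ is large relative to $d$.

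\paragraph{The edges of the range.}
For $d<m<2d$ we determine the rate only up to the constant in the base. When $m$ is below $Cd\log(e\bar R)$, our upper bound assumes Gaussian covariates, and its estimator uses $m$ and the noise scale. Finally, for heavy-tailed covariates we do not know whether an efficient algorithm can achieve $D=d+\log(e/\delta)$.

\section{Heteroskedastic linear regression at the threshold}

This section proves Theorem \ref{thm:fast}. We first analyze the score function. We then build the subroutines and assemble them.

\subsection{The population signal}
Fix a width $w>0$ and a parameter $\lambda\in(0,1]$. Define
\[
\psi(z)=\begin{cases}z,&|z|\le1,\\ \sgn(z)\max\{|z|^{-2/3},\lambda\},&|z|>1,\end{cases}
\qquad a(z)=\frac{\psi(z)}z,\quad a(0)=1.
\]
Put $\mu_i(t)=\E\psi(\eps_i/w+t)$, $a_i=a(T_i/w)$ and $S=\sum_ia_i$. The quantity $S$ measures the slope of the expected score.

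\begin{lemma}[Population signal]\label{lem:signal}
\begin{enumerate}
\item[(a)] For $t\ne0$ we have $0\le\mu_i(t)/t\le3a_i$. If $|t|\le A$ and $A\ge1$, then $\mu_i(t)/t\ge\frac14A^{-5/3}a_i$.
\item[(b)] For all $t$, $\E\psi(\eps_i/w+t)^2\le4n_i(w)+\lambda^2$.
\item[(c)] $\lambda N(w)\le S\le N(w)$.
\item[(d)] If \eqref{eq:good} holds and $N(w)\ge N(s)/200$, then $S\gtrsim m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $(0,\infty)$, the function $a$ is nonincreasing and $z^{2/3}\psi(z)$ is nondecreasing. Let $t>0$, and let $x$ and $y$ be the larger and the smaller of $t$ and $T_i/w$. Since $\psi$ is odd, $\mu_i(t)/t$ equals $1/x$ times the average of $\psi$ over $[x-y,x+y]$.

On the right half of this interval, $2^{-2/3}\psi(x)\le\psi(z)\le2\psi(x)$. On the left half, $0\le\psi(z)\le(x/z)^{2/3}\psi(x)$, and the upper bound has average at most $3\psi(x)$. Hence $a(x)/4\le\mu_i(t)/t\le3a(x)$. Now $a(x)\le a_i$ always, and $a(x)\ge A^{-5/3}a_i$ if $t\le A$. The case $t<0$ follows by oddness.

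(b) We have $\psi(z)^2\le\min\{1,|z|^{-4/3}\}+\lambda^2$. The first term has integral $8$, and $\eps_i/w$ has density at most $w/(2T_i)$.

(c) This follows from $\lambda\min\{1,1/z\}\le a(z)\le\min\{1,1/z\}$.

(d) Since $S\ge400^{-5/3}F(400w)$, it suffices to show that $F(400w)\ge m/400$. This is clear if $s\le400w$. Otherwise,
\[
N(s)/200\le N(w)\le F(400w)+N(400w)/400\le F(400w)+N(s)/400,
\]
and $N(s)\ge m$.
\end{proof}

\subsection{Fresh samples and amplification}
Give each sample an independent uniform tag in $[0,1]$. A \emph{draw at rate $\theta$} takes the samples whose tags lie in the next unused interval of length $\theta$, starting from $0$. The rates will sum to at most $1/2$. Given the past, a draw therefore contains each unused sample independently with a common probability in $[\theta,2\theta]$. The data of the unused samples are independent of the past.

Let $L=\log(10/\delta)$. Call the set $\mathcal U$ of unused indices \emph{regular} if every nonincreasing $f:[0,\infty)\to[0,1]$ satisfies
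\begin{equation}\label{eq:regular}
\sum_{i\in\mathcal U}f(T_i)\ge\frac14\sum_{i=1}^nf(T_i)-L.
\end{equation}
With probability $1-e^{-L}$, the set $\mathcal U$ is always regular. To see this, order the samples by $T_i$, and let $B_i$ indicate that tag $i$ exceeds $1/2$. Then $\exp(-\sum_{i\le j}(B_i-\frac14))$ is a supermartingale. So with probability $1-e^{-L}$, all partial sums of $B_i-\frac14$ are at least $-L$. This gives \eqref{eq:regular} for indicators of initial intervals, and integration gives it for all $f$.

Regularity is determined by the past, and from now on we count only failures that occur while $\mathcal U$ is regular. We apply \eqref{eq:regular} to $n_i(w)$ and $a_i$. When the full sum is at least $8L$, the unused samples carry at least an eighth of it.

One convention lets us treat both types of covariates at once. For general covariates, put $k=d$, and call an event \emph{likely} if it has probability at least $1-\eta$. For sub-Gaussian covariates, put $k=d+\ell$ for a parameter $\ell\ge1$, and require probability at least $1-\eta e^{-\ell}$. In both cases $\eta$ is a constant that we may take as small as we wish, at the expense of other constants. The letter $A$ denotes a sufficiently large constant. For example, a sum of independent indicators with mean at least $Ak$ is likely to be within a factor $2$ of its mean.

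The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[Concentration]\label{lem:conc}
Each of the following conclusions is likely.
\begin{enumerate}
\item[(i)] Let the pairs $(X_i,\zeta_i)$ be independent, with $|\zeta_i|\le1$ and $\E[\zeta_i^2\mid X_i]\le v_i$. Let $V\ge\max\{k,\sum_iv_i\}$. Then $\norm{\sum_i(\zeta_iX_i-\E\zeta_iX_i)}_*\lesssim\sqrt{Vk}$. If $\zeta_i\in\{0,1\}$, then also $\sum_i\zeta_i|X_i^\top u|\lesssim V\norm u$ for all $u$.
\item[(ii)] Take $M\ge Ak$ covariates and independent uniform signs $\xi_i$. For every $u$, at least $M/(4K)$ indices satisfy $\xi_iX_i^\top u\ge\norm u/K$. Thus $\wh\Sigma=M^{-1}\sum_iX_iX_i^\top\succeq\Sigma/(4K^3)$. For a fixed $h$, also $h^\top\wh\Sigma h\lesssim\norm h^2$.
\end{enumerate}
\end{lemma}

Put $D_\ell=d\ell$ for general covariates and $D_\ell=d+\ell$ for sub-Gaussian ones. Thus $D_L\asymp D$.

\begin{lemma}[Amplification]\label{lem:amp}
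Suppose a subroutine uses total rate $k\theta_0$, where $\theta_0\gtrsim1/n$. Suppose it is likely to return a number in a given interval, or a vector within $\rho$ of $\beta$. Then with total rate $O(D_\ell\theta_0)$ and probability $1-e^{-\ell}$, we obtain a number in that interval, or a vector within $5K^{3/2}\rho$ of $\beta$.
\end{lemma}

\begin{proof}
For sub-Gaussian covariates, one run suffices. Otherwise make $O(\ell)$ runs, so that two thirds of them succeed with probability $1-e^{-\ell}/2$. For numbers, return the median.

For vectors, draw $O(\ell)$ fresh covariates, and let $\Delta(u)$ be the empirical $(1-\frac1{2K})$-quantile of $|X^\top u|$. By Chernoff bounds, with probability $1-e^{-\ell}/2$, every difference $u$ of two outputs satisfies $\norm u/K\le\Delta(u)\le2\sqrt K\norm u$. Return the output with the smallest median $\Delta$-distance to the outputs. This median is at most $4\sqrt K\rho$, as it is for any successful output. So the returned point is within $4K^{3/2}\rho$ of a successful output.
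\end{proof}

\subsection{The subroutines}
Let $m_0=C_0D^{3/4}n^{1/4}$, where $C_0$ is a large constant chosen after the constants of the subroutines. We may assume that $m\ge C'm_0$ for a large $C'\ge200$. Then $n\ge D$, and $m_0\ge C_0D$ is much larger than $L$. For a \emph{level} $q\in[m_0,n/100]$, set
\[
\lambda=\sqrt{q/n},\qquad \tau=m_0+q^{3/2}/\sqrt n\le2q.
\]

\begin{lemma}[Width and slope]\label{lem:slope}
Suppose $\norm{b-\beta}\le\omega(q)$. With rate $O(D_\ell q/\tau^2)$ and probability $1-2e^{-\ell}$, we find
\[
w\in[20\,\omega(q),\,60\,\omega(100q)]\qquad\text{and, if $w>0$,}\qquad
\wh S\in[S/32-\tau/200,\ 14S+\tau/200].
\]
If $w=0$, then $b=\beta$. Otherwise $q\le N(w)\le6000q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:amp}, it suffices to give subroutines that are likely to succeed.

Draw at rate $\theta=Ak/q\lesssim kq/\tau^2$. Let $w$ be $20$ times the $\lceil4\theta q\rceil$-th smallest $|r_i(b)|$ in the draw. By \eqref{eq:N}, the expected number of absolute residuals strictly below $\omega(q)$ is at most $2\theta q$. Also $|X^\top(\beta-b)|\le2\omega(q)$ with probability at least $3/4$. So the expected number that are at most $3\omega(100q)$ is at least $\frac34\cdot\frac18\cdot100\,\theta q>9\theta q$. Chernoff bounds give the interval for $w$. The last two statements of the lemma follow from this interval and \eqref{eq:N}.

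Next, draw at rate $\theta=Akq/\tau^2$ and put
\[
\wh S=\theta^{-1}\sum_{i\text{ drawn}}\bigl[\psi(r_i(b)/w+1)-\psi(r_i(b)/w-1)\bigr].
\]
Let $t=X^\top(\beta-b)/w$, so that $\E t^2\le1/400$. By Lemma \ref{lem:signal}(a), the difference $\mu_i(t+1)-\mu_i(t-1)$ lies in $[2^{-8/3}a_i,6a_i]$ when $|t|\le1$. Otherwise its absolute value is at most $6a_i|t|$. Its mean therefore lies in $[a_i/8,7a_i]$, and $\E\wh S\in[S/32-L,14S]$. By Lemma \ref{lem:signal}(b) and Bernstein's inequality, the deviation is likely to be $O(\sqrt{qk/\theta}+k/\theta)=O(\tau/\sqrt A)$.
\end{proof}

We \emph{accept} the level if $\wh S\ge\tau/100$. On the event of Lemma \ref{lem:slope}, an accepted level has $S/48\le\wh S\le28S$. Moreover $S\ge q^{3/2}/\sqrt n$ by Lemma \ref{lem:signal}(c). Hence
\begin{equation}\label{eq:accept}
S\ge m_0\quad\Longrightarrow\quad S\ge\tau/2\quad\Longrightarrow\quad\text{the level is accepted.}
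\end{equation}

\begin{lemma}[Descent]\label{lem:descent}
Work on the event of Lemma \ref{lem:slope}, at an accepted level. For any $\rho>0$, with rate $O(D_\ell\,qw^2/(\wh S\rho)^2)$ and probability $1-e^{-\ell}$, we find a point within $\rho$ of $\beta$.
\end{lemma}

\begin{proof}
\emph{Halving the error.} Suppose $\norm{b_0-\beta}\le r\le w$. Form $\wh\Sigma$ from a draw at rate $O(k/n)$, as in Lemma \ref{lem:conc}(ii). Take $J$ steps, each with a new draw at rate $\theta=Akqw^2/(\wh Sr)^2$:
\[
b_{t+1}=b_t+\alpha\wh\Sigma^{-1}g_t,\qquad g_t=\frac w{\theta\wh S}\sum_{i\text{ drawn}}X_i\,\psi(r_i(b_t)/w).
\]
Here $\alpha$ is a small constant and $J$ is a large one. Let $h_t=\beta-b_t$, and let $\bar g_t$ be the mean of $g_t$ given the past. Lemma \ref{lem:signal}(a), together with $\wh S\asymp S$, \eqref{eq:annulus} and \eqref{eq:regular}, gives
\[
\norm{\bar g_t}_*\lesssim\norm{h_t},\qquad
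h_t^\top\bar g_t\gtrsim\norm{h_t}^2\quad\text{provided }\norm{h_t}\le C_*w.
\]
The constant $C_*$ is fixed below. Since $\wh S\lesssim q$, we have $\theta q\ge k$. By Lemmas \ref{lem:signal}(b) and \ref{lem:conc}(i), it is likely that $\norm{g_t-\bar g_t}_*\lesssim r/\sqrt A$ at all $J$ steps.

Write $\norm h_{\wh\Sigma}^2=h^\top\wh\Sigma h$, and use $\wh\Sigma^{-1}\preceq4K^3\Sigma^{-1}$. For small $\alpha$, and as long as $\norm{h_t}\le C_*w$,
\begin{align*}
\norm{h_{t+1}}_{\wh\Sigma}^2
&=\norm{h_t}_{\wh\Sigma}^2-2\alpha h_t^\top g_t+\alpha^2g_t^\top\wh\Sigma^{-1}g_t\\
&\le\norm{h_t}_{\wh\Sigma}^2-c\alpha\norm{h_t}^2+Cr^2/A.
\end{align*}
The vector $h_0$ is independent of $\wh\Sigma$, so it is likely that $\norm{h_0}_{\wh\Sigma}^2\le C_1r^2$. This is the only upper bound on $\wh\Sigma$ that we need.

Choose $C_*^2=4K^3(C_1+1)$, then $\alpha$, then $J$, and finally $A\ge CJ$. By induction, $\norm{h_t}_{\wh\Sigma}^2\le(C_1+1)r^2$, and so $\norm{h_t}\le C_*w$ at every step. Summing the inequality gives $\sum_{t<J}\norm{h_t}^2\lesssim r^2$. For large $J$, the average of $b_0,\dots,b_{J-1}$ is thus within $r/(10K^{3/2})$ of $\beta$. Lemma \ref{lem:amp} now yields error $r/2$, with rate $O(D_\ell qw^2/(\wh Sr)^2)$ and probability $1-e^{-\ell}$.

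\emph{Iterating.} We start with error at most $w/20$, so we may assume $\rho\le w/2$. Halve the error at the radii $r=2^j\rho\le w$, for $j\ge1$ in decreasing order, with $\ell+j$ in place of $\ell$. The failure probabilities sum to at most $e^{-\ell}$. The rate bound follows from $\sum_j4^{-j}D_{\ell+j}\lesssim D_\ell$.
\end{proof}

Descent reduces the error by a prescribed factor. The last subroutine passes from one level to the next, however large the ratio $\omega(q)/\omega(q/2)$ may be.

\begin{lemma}[Jump]\label{lem:jump}
There is a constant $\epsilon_0>0$ with the following property. Suppose $m_0\le q\le n/50$ and $q\le N(w)\le6000q$. Suppose also that $\norm{b-\beta}\le\epsilon_0w$, where $w=\infty$ is allowed. With rate $O(D_\ell/q)$ and probability $1-e^{-\ell}$, we find a point within $\omega(q/2)$ of $\beta$, using $\poly(d,\ell)$ operations after selecting the samples.
\end{lemma}

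\begin{proof}
Let $\rho=\omega(q/2)/(5K^{3/2})$. By Lemma \ref{lem:amp}, it suffices to give a subroutine that is likely to achieve error $\rho$. Draw at rate $\theta=Ak/q$, and put $Q=\theta q$. Let $\mathcal W$ be the set of drawn indices with $|r_i(b)|\le w$, and let $\mathcal L(b')=\sum_{i\in\mathcal W}|r_i(b')|$.

We claim that the following are likely, with $\kappa=cQ\ge1$, $\Lambda=CQ\ge\kappa$ and $s_0=\kappa\rho/(2K\Lambda)$. Here $c$ and $C$ do not depend on $A$.
\begin{enumerate}
\item[(J1)] $|\mathcal W|\le\Lambda$, and $\sum_{i\in\mathcal W}|X_i^\top u|\le\Lambda\norm u$ for all $u$.
\item[(J2)] $\mathcal L(\beta+u)\ge\mathcal L(\beta)+\kappa\norm u$ whenever $\norm u\ge\rho$.
\item[(J3)] The set $G=\{i\in\mathcal W:|\eps_i|\le s_0\}$ satisfies $\max_{i\in G}|X_i^\top u|\ge\norm u/K$ for all $u$.
\end{enumerate}

\emph{Proof of the claim.} Property (J1) follows from \eqref{eq:N} and Lemma \ref{lem:conc}(i).

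Fix a constant $\gamma\in(0,1]$. By \eqref{eq:N}, $N(\gamma\rho)\gtrsim\gamma q$. So the number $M$ of drawn samples with $|\eps_i|\le\gamma\rho$ is likely to be $\gtrsim\gamma Q$. Their covariates and the signs $\sgn(U_i)$ are independent of this selection. For small $\epsilon_0$, it is likely that at most $M/(8K)$ of them have $|X_i^\top(\beta-b)|>w/2$. The rest lie in $\mathcal W$, because $\rho\le w/2$. By Lemma \ref{lem:conc}(ii), for every $u$, at least $M/(8K)$ indices in $\mathcal W$ therefore satisfy
\begin{equation}\label{eq:inliers}
|\eps_i|\le\gamma\rho\qquad\text{and}\qquad\sgn(U_i)X_i^\top u\ge\norm u/K.
\end{equation}
Taking $\gamma=\kappa/(2K\Lambda)$ gives (J3).

For (J2), observe that $|\eps-t|-|\eps|+t\sgn(\eps)$ is always nonnegative. It is at least $|t|$ if $\eps t\ge0$ and $|\eps|\le|t|/2$. So \eqref{eq:inliers} with $\gamma=1/(2K)$ gives, for $\norm u\ge\rho$,
\[
\mathcal L(\beta+u)-\mathcal L(\beta)\ge(2cQ-\norm g_*)\norm u,\qquad g=\sum_{i\in\mathcal W}X_i\sgn(\eps_i).
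\]
We next bound the bias of $g$, which is zero if $w=\infty$. For finite $w$ and every $t$,
\[
\bigl|\E[\sgn(\eps_i)\one\{|\eps_i+t|\le w\}]\bigr|\le n_i(w)|t|/w.
\]
Indeed, for $|t|\le w$ the left side is $\frac12[n_i(w+|t|)-n_i(w-|t|)]$, and for $|t|>w$ it is at most $n_i(w)$. Both cases follow from \eqref{eq:N}. By Cauchy--Schwarz, $\norm{\E g}_*\le2\theta N(w)\epsilon_0$. Lemma \ref{lem:conc}(i) then gives $\norm g_*\lesssim(\epsilon_0+A^{-1/2})Q$, and (J2) follows.

\emph{Computation.} By (J2), any point with $\mathcal L\le\mathcal L(\beta)+\kappa\rho$ is within $\rho$ of $\beta$. An exact LAD fit is such a point. We now find one in a number of operations that does not depend on the magnitudes of the data.

Put $P=3\Lambda^2$. Start with $\mathcal A=\mathcal W$, and repeat the following until $\mathcal A$ is empty.
\begin{enumerate}
\item Compute a least squares fit $b_1$ on $\mathcal A$. Let $\nu$ be the Euclidean norm of its residuals on $\mathcal A$.
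\item Find $b_2$ that minimizes $\mathcal L$, to additive error $\nu/P$, subject to $\sum_{i\in\mathcal W}(X_i^\top(b_2-b_1))^2\le(2K\Lambda\nu)^2$.
\item Delete from $\mathcal A$ an index with the largest $|r_i(b_2)|$.
\end{enumerate}
Step 2 takes $O(\Lambda^7)$ projected subgradient steps in the column space of the design matrix. Return the point with the smallest $\mathcal L$ among all the $b_1$ and $b_2$.

Consider a round in which $G\subseteq\mathcal A$. By (J3), $\norm{b_1-\beta}\le K(\nu+s_0)$. If $\nu\le s_0$, then (J1) gives $\mathcal L(b_1)\le\mathcal L(\beta)+\kappa\rho$, and we are done. Otherwise (J1) shows that $\beta$ is feasible in step 2, so $\mathcal L(b_2)\le\mathcal L(\beta)+\nu/P$. If $\nu\le P\rho$, we are again done.

In the remaining case, (J2) gives $\norm{b_2-\beta}\le\nu/P$. Every $i\in G$ then has $|r_i(b_2)|\le s_0+\Lambda\nu/P<\nu/\Lambda$. But the largest absolute residual of $b_2$ on $\mathcal A$ is at least $\nu/\sqrt\Lambda$, by the definition of $\nu$. So the deleted index is outside $G$. Since $G$ is nonempty and $\mathcal A$ is eventually empty, one of the first two cases must occur.
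\end{proof}

\subsection{Concluding the algorithmic guarantees}
Let $q_*=n^{1/3}m_0^{2/3}$. At level $q$ we use the confidence parameter $\ell=L+3+|\log_2(q/q_*)|$. In the first and last steps we use $\ell=L$.

\paragraph{Algorithm.}
\begin{enumerate}
\item Apply Lemma \ref{lem:jump} with $b=0$, $w=\infty$ and $q=n/50$, and call the result $b$.
\item For $q=n/100,\,n/200,\dots$, as long as $q\ge m_0$:
\begin{enumerate}
\item Find $w$ and $\wh S$ by Lemma \ref{lem:slope}. If $w=0$, return $b$. If the level is not accepted, go to step 3.
\item Record $(b,q,w,\wh S)$ and the radius $\rho_q=C_2w\sqrt{Dq}/\wh S$, where $C_2$ is a large constant.
\item Descend to radius $\epsilon_0w$ by Lemma \ref{lem:descent}. Then apply Lemma \ref{lem:jump}, and call the result $b$.
\end{enumerate}
\item From the record with the smallest $\rho_q$, descend to radius $\rho_q$ and return the result. If there is no record, return $b$.
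\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
\emph{The samples suffice.} Level $q$ uses rate $O(D_\ell q/\tau^2)$, and
\[
\frac q{\tau^2}\le\min\Bigl\{\frac q{m_0^2},\frac n{q^2}\Bigr\}
=\frac{q_*}{m_0^2}\min\Bigl\{\frac q{q_*},\frac{q_*^2}{q^2}\Bigr\}.
\]
Also $D_\ell\lesssim D(1+|\log_2(q/q_*)|)$. Summing over the levels, step 2 uses rate $O(Dq_*/m_0^2)=O(C_0^{-4/3})$. Step 1 uses $O(D/n)=O(C_0^{-4/3})$, and step 3 uses $O(C_2^{-2})$. The total is at most $1/2$ for large $C_0$ and $C_2$.

\emph{The error.} The failure probabilities also form geometric series. Together with those of \eqref{eq:good} and \eqref{eq:regular}, they sum to at most $\delta$. Suppose nothing fails. Then every level $q$ starts with $\norm{b-\beta}\le\omega(q)$, and an early return outputs $\beta$ exactly. So suppose there is no early return.

Let $q^\circ$ be the largest level with $100q^\circ\le N(s)$. It exists because $N(s)\ge200m_0$, and it satisfies $q^\circ\ge N(s)/200$. At every level $q\ge q^\circ$ we have $N(w)\ge N(s)/200$. Lemma \ref{lem:signal}(d) gives $S\gtrsim m$, so \eqref{eq:accept} shows that all these levels are accepted.

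At level $q=q^\circ$ we have $w\le60\,\omega(100q)\le60s$. Moreover,
\[
\wh S\gtrsim m+q^{3/2}n^{-1/2}\ge m^{2/3}q^{1/2}n^{-1/6}.
\]
Hence $\rho_{q^\circ}\lesssim s\sqrt D\,n^{1/6}m^{-2/3}$, and step 3 achieves at most this error.

\emph{The running time.} The tags can be generated in increasing order along a random permutation. Each sample is drawn at most once. Computing residuals, quantiles, slopes and gradients costs $O(d)$ per sample. The remaining work consists of $\poly(\log(n/\delta))$ computations, each of cost $\poly(d,\log(n/\delta))$. We abandon any run that selects more samples than its analysis allows, since such a run already counts as a failure.
\end{proof}

\section{Heteroskedastic linear regression below the threshold}

We prove Theorem \ref{thm:below}, then treat very small $m$, and finally prove the lower bound.

\subsection{Localized balance tests}
Only the $O(\sqrt{nD})$ smallest residuals matter once a global sign test has been passed. Restricting attention to them replaces the usual factor $\log n$ by $\log(e\bar R)$. We use the following inequality, proved in Appendix \ref{app}.

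\begin{lemma}[Local uniform convergence]\label{lem:vc}
Let $Z_1,\dots,Z_n$ be independent, and let $D\ge1$. Write $Q(H)=\sum_i\Pp(Z_i\in H)$. Consider a class of sets with VC dimension $O(D)$, all contained in a set $E$ with $Q(E)\le M$. With probability $1-e^{-D}/10$, for all $0<q\le M$ and all $H$ in the class with $Q(H)\le q$,
\[
\bigl|\#\{i:Z_i\in H\}-Q(H)\bigr|\lesssim\Phi(q):=\sqrt{qD\log(eM/q)}+D\log(eM/q).
\]
\end{lemma}

With $M=q=n\gtrsim D$, this is the usual bound $O(\sqrt{nD})$. All classes below are bounded Boolean combinations of halfspaces in $\mathbb R^{d+1}$, so their VC dimension is $O(d)$.

\paragraph{The tests.}
Let $M=C_3\sqrt{nD}$ for a large constant $C_3$, and use this $M$ in $\Phi$. Let $I(b)$ consist of the indices whose $|r_i(b)|$ is strictly below the $(\lfloor M\rfloor+1)$-th smallest absolute residual. If $M\ge n$, let $I(b)=[n]$. Define
\[
\Bal_b(J,u)=\sum_{i\in J}\sgn(r_i(b))\sgn(X_i^\top u).
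\]
A point $b$ passes the \emph{global test} if $\Bal_b([n],u)\le A\sqrt{nD}$ for all $u$. It passes the \emph{local test} if $\Bal_b(J,u)\le A\Phi(q)$ whenever $|J|\le q\le M$, $q>0$, and
\begin{equation}\label{eq:J}
J=\bigl\{i\in I(b):\ a\le|X_i^\top u|\le a',\ \bigl||r_i(b)|-|X_i^\top u|\bigr|\le w\bigr\}
\end{equation}
for some $u$ and some $0\le w<a\le a'$. The estimator outputs any point that passes both tests.

\begin{lemma}\label{lem:global}
Suppose $n\gtrsim D$. With probability $1-\delta/2$, the vector $\beta$ passes both tests, and every $b\ne\beta$ that passes the global test satisfies
\[
N(\norm{b-\beta})\le M_1:=C\sqrt{nD}.
\]
The constants $A$ and $C$ do not depend on $C_3$.
\end{lemma}

\begin{proof}
Condition on all $X_i$ and $|\eps_i|$. This fixes $I(\beta)$, and the signs of the nonzero errors remain independent and uniform. The positive and negative terms of $\Bal_\beta(J,u)$ have equal expected counts, each at most $|J|/2$. Lemma \ref{lem:vc}, applied conditionally, shows that $\beta$ passes both tests.

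For $h=\beta-b\ne0$, we have $\E\Bal_b([n],h)=\E[N(|X^\top h|)\one\{X^\top h\ne0\}]$. By the small-ball condition and \eqref{eq:N}, this is at least $N(\norm h)/K^2$. The deviations are uniformly $O(\sqrt{nD})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $x=C_4\bar R\log(e\bar R)$. Suppose that $b$ passes the global test and that $\rho=\norm{b-\beta}>xs$. We show that $b$ fails the local test.

In \eqref{eq:J} take $u=\beta-b$, $a=\rho/K$, $a'=2\sqrt K\rho$ and $w=s$. Put $t_i=X_i^\top u$ and $p=\Pp(a\le|t_i|\le a')\ge1/(2K)$.

\emph{The restriction to $I(b)$ removes nothing.} The other conditions in \eqref{eq:J} force $|r_i(b)|\le2a'$. Uniformly in $b$, the number of such residuals is at most $N(2a')+O(\sqrt{nD})$. By Lemma \ref{lem:global} and \eqref{eq:N}, this is at most $M$ when $C_3$ is large.

\emph{The expected imbalance.} An index with $a\le|t_i|\le a'$ contributes $+1$ if $|\eps_i|\le s$, and it contributes $-1$ if $|\eps_i+2t_i|\le s$. Otherwise it is not in $J$. The expected number of positive terms is $pq$, where $q=N(s)\le M_1$.

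A negative term requires $T_i>a$. So the expected number of negative terms is at most $pB$, where
\[
B=\sum_{i:T_i>a}\frac s{T_i}\le\frac saN(a)\le\frac Mx.
\]
The gap $H=q-B$ satisfies $H\ge F(s)\ge m$.

\emph{The fluctuations.} Let $\rho_0=\sup\{y:N(y)\le M_1\}$. All contributing samples lie in the fixed set $\{|\eps_i|\le6\sqrt K\rho_0\}$, whose expected count is at most $M$. By Lemma \ref{lem:vc}, both counts are within $O(\Phi(q))$ of their means, uniformly in $b$.

Fix a small constant $\epsilon$. We have $M/m\lesssim\bar Rm/D$. So the hypothesis on $m$, with a large enough constant, gives
\[
D\log(eM/q)\le D\log(eM/m)\le\epsilon m\le\epsilon H.
\]
The function $y\log(eM/y)$ increases on $[0,M]$, and $DM\le C_3m^2\bar R$. For large $C_4$, therefore,
\[
qD\log(eM/q)\le\epsilon H^2+DB\log(eM/B)\le\epsilon H^2+\frac{DM\log(ex)}x\le2\epsilon H^2.
\]
Hence $\Phi(q)\le3\sqrt\epsilon\,H$. For small $\epsilon$ we obtain $|J|\le3q\le M$, and
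\[
\Bal_b(J,u)\ge pH-O(\Phi(q))>A\Phi(3q).
\]
So $b$ fails the local test. The failure probabilities of the events used sum to at most $\delta$.
\end{proof}

\subsection{Very few good samples}
For smaller $m$ we combine the global test with trimmed least squares. A volume argument gives the exact exponent.

\begin{proposition}\label{prop:few}
Let $X\sim N(0,I_d)$, and suppose that $m>d$ of the errors have variance at most $1$. An estimator that knows $m$ has error at most $2+(C\Gamma)^{m/(m-d)}$ with probability $9/10$.
\end{proposition}

\begin{proof}
Use the global test with $\delta=1/100$, so that $M_1\asymp\sqrt{nd}$. Output any $b$ that passes it and admits a set $J$ of size $m$ with
\[
\sum_{i\in J}r_i(b)^2\le100m,\qquad\sum_{i\in J}\norm{X_i}_2^2\le100md.
\]
With probability $0.97$, the event of Lemma \ref{lem:global} holds and $\beta$ is a valid output. Now condition on the $T_i$. For $r\ge2$, let $\mathcal B$ be the random set of vectors $h$ such that
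\[
\norm h\ge r/2,\qquad N(\norm h)\le2M_1,\qquad\min_{|J|=m}\sum_{i\in J}(\eps_i+X_i^\top h)^2\le121m.
\]

Suppose that the output has error at least $r$, with witness $J$. Then $\mathcal B$ contains the ellipsoid
\[
\beta-b+\Bigl\{u:\norm u^2+\frac1m\sum_{i\in J}(X_i^\top u)^2\le1\Bigr\}.
\]
By the AM--GM inequality for eigenvalues, its volume is at least $101^{-d/2}v_d$, where $v_d$ is the volume of the unit ball.

For fixed $h\ne0$, the variables $\eps_i+X_i^\top h$ are independent. Their densities are at most $f_i=\min\{1/T_i,1/\norm h\}$, and $\sum_if_i=N(\norm h)/\norm h$. A ball of radius $11\sqrt m$ in $\mathbb R^m$ has volume at most $C^m$. A union bound over $J$ gives
\[
\Pp(h\in\mathcal B)\le\frac{C^m}{m!}\Bigl(\frac{2M_1}{\norm h}\Bigr)^m\le\Bigl(\frac{C\Gamma}{\norm h}\Bigr)^m.
\]
Integrating over $h$,
\[
\E\vol(\mathcal B)\le v_d\,\frac d{m-d}\,(C\Gamma)^m(r/2)^{d-m}.
\]
Take $r=2+(C'\Gamma)^{m/(m-d)}$ with $C'$ large. Then this is at most $0.01\cdot101^{-d/2}v_d$, and Markov's inequality completes the proof.
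\end{proof}

\subsection{Statistical lower bound}

\begin{proposition}\label{prop:lower}
There are universal constants $R_0,c>0$ such that the following holds for $d<m\le n$. If $R\ge R_0$, then $r^*\ge cR\log R$. If also $R\ge e^{m/d}$, then $r^*\ge(c\Gamma)^{m/(m-d)}$.
\end{proposition}

\begin{proof}
Fix $r\ge1$ and put $\sigma=2r\sqrt{n/d}$. Draw $\beta$ uniformly from the ball of radius $r$. Give a uniformly random set of $m$ samples noise level $1$, and give the others noise level $\sigma$.

Let $\mathbb Q$ be the law under which the labels are i.i.d.\ $N(0,\sigma^2)$, independent of the covariates. Let $L_\beta$ be the likelihood ratio against $\mathbb Q$, averaged over the random set. Let $p$ be the probability that a given estimator has error at most $\epsilon r$, where $\epsilon$ is a small constant. We will show that $p\le1/2$.

\emph{Reduction to close pairs.} Let $\beta'$ be an independent copy of $\beta$, and let $\Delta=\norm{\beta-\beta'}$. By Cauchy--Schwarz,
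\begin{equation}\label{eq:pairs}
p^2\le\E_{\mathbb Q}\Bigl(\E_\beta\bigl[L_\beta\one\{\norm{\beta-\wh\beta}\le\epsilon r\}\bigr]\Bigr)^2
\le\E_{\beta,\beta'}\bigl[\one\{\Delta\le2\epsilon r\}\,\E_{\mathbb Q}L_\beta L_{\beta'}\bigr].
\end{equation}

\emph{The second moment.} Let $\varphi_a$ be the $N(0,a^2)$ density. Put $t=X^\top\beta$, $t'=X^\top\beta'$ and $\bar t=(t+t')/2$. Given the two random sets, each sample contributes the expectation over $X$ of
\[
\int\frac{\varphi_a(y-t)\varphi_{a'}(y-t')}{\varphi_\sigma(y)}\,dy,\qquad a,a'\in\{1,\sigma\}.
\]
If $a$ or $a'$ equals $\sigma$, this integral is at most $e^{tt'/\sigma^2}\le e^{\bar t^2/\sigma^2}$. If $a=a'=1$, completing the square bounds it by $\sigma e^{-(t-t')^2/4+\bar t^2/\sigma^2}$.

We use the identity $\E e^{-X^\top WX/2}=\det(I+W)^{-1/2}$. We also use $\det(W-vv^\top)\ge(1-\norm v^2)\det W$, which holds for $W\succeq I$. Since $(1-2r^2/\sigma^2)^{-1/2}\le e^{d/(2n)}$, the two expectations are at most
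\begin{equation}\label{eq:factors}
e^{d/(2n)}\qquad\text{and}\qquad\kappa\,e^{d/(2n)},\qquad\text{where }\kappa=\frac\sigma{\sqrt{1+\Delta^2/2}}.
\end{equation}

Let $Z$ be the size of the intersection of the two random sets. A fixed set of $j$ indices lies in a random $m$-set with probability at most $(m/n)^j$. Hence $\E\kappa^Z\le\E(1+\kappa)^Z\le(1+\kappa m/n)^m$, and so
\[
\E_{\mathbb Q}L_\beta L_{\beta'}\le e^{d/2}g(\Delta),\qquad
g(\rho)=\Bigl(1+\frac{3r}{\Gamma\max\{1,\rho\}}\Bigr)^m.
\]
The function $g$ is nonincreasing, and $\Pp(\Delta\le\rho)\le(\rho/r)^d$. So in \eqref{eq:pairs} we may replace the law of $\Delta$ by the law $\pi$ on $[0,r]$ with distribution function $(\rho/r)^d$. Since $m/\Gamma=d/R$, we have $g(\rho)\le e^{3d}$ for $\rho\ge r/R$. Therefore
\begin{equation}\label{eq:split}
p^2\le e^{d/2}\Bigl[(2e^3\epsilon)^d+\int_0^{r/R}g\,d\pi\Bigr],\qquad\pi([0,r/R])=R^{-d}.
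\end{equation}

\emph{Choosing $r$.} First take $r=\frac16R\log R$. Then $g\le e^{3rd/R}=R^{d/2}$, so the integral in \eqref{eq:split} is at most $R^{-d/2}$.

Next suppose $m\le d\log R$, and take $r=(c\Gamma)^{m/(m-d)}$. We have $g(\rho)\le2^m+(6r/\Gamma)^m\max\{1,\rho\}^{-m}$. So the integral is at most
\[
2^mR^{-d}+\Bigl(\frac{6r}\Gamma\Bigr)^mr^{-d}\frac m{m-d}\le R^{-0.3d}+m(6c)^m.
\]

Choose $\epsilon$ and $c$ small, and then $R_0$ large. In both cases $r\ge1$, and \eqref{eq:split} gives $p\le1/2$. Thus $r^*\ge\epsilon r$.
\end{proof}

\begin{remark}[Mean estimation]\label{rem:mean}
Let $d=1$ and $X\equiv1$. The bounds \eqref{eq:factors} still hold, because $\bar t^2\le r^2$ and $e^{-\Delta^2/4}\le(1+\Delta^2/2)^{-1/2}$. So Proposition \ref{prop:lower} applies, as does Theorem \ref{thm:below}. For $C\log n\le m\le cn^{1/4}$, the minimax rate of Subset-of-Signals mean estimation is therefore
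\[
\Theta\Bigl(\frac{\sqrt n}{m^2}\log\frac{\sqrt n}{m^2}\Bigr).
\]
\end{remark}

\subsection{Concluding the minimax rate}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Lower bounds.} Compton and Schramm \cite[Theorem B.1]{CS26} show that in this model every estimator, on some instance, has error at least $c\max\{R,R^{1/3}\}$ with probability at least $1/4$. When $m\ge2d$, this covers all bounded $R$. Indeed, if $R$ is bounded and $R\ge e^{m/d}$, then $\Gamma$ is bounded too.

When $m<2d$, we have $R\ge1/4$ and $\Gamma\le2R$. For bounded $R$ and small $c$, the claimed lower bound is then at most a small constant, so the same result applies. Proposition \ref{prop:lower} covers all $R\ge\max\{R_0,e^2\}$.

\emph{Upper bounds.} Take $\delta=1/10$, so that $D\asymp d$ and $\bar R\asymp\max\{1,R\}$. If $R\le c$, apply Theorem \ref{thm:fast}. If $m<2d$ or $R\ge e^{m/d}$, then $\Gamma\ge1/2$, and Proposition \ref{prop:few} gives the claim.

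It remains to treat $m\ge2d$ and $c\le R\le e^{m/d}$. If $m\ge CD\log(e\bar R)$, apply Theorem \ref{thm:below}. Otherwise $\Gamma=Rm/d\lesssim\bar R\log(e\bar R)$. Also $\Gamma\le e^{2m/d}$, so $\Gamma^{d/(m-d)}\le e^4$. Proposition \ref{prop:few} then gives error $O(1+\Gamma)=O(\bar R\log(e\bar R))$.
\end{proof}

\appendix
\section{Proofs of the concentration results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
(i) The centered sum has expected squared dual norm at most $V\,\E\norm X_*^2=Vd$. If $\zeta_i\in\{0,1\}$, symmetrization and contraction give
\[
\E\sup_{\norm u\le1}\sum_i\zeta_i|X_i^\top u|\le V+4\sqrt{Vd}.
\]
For general covariates, Markov's inequality completes the proof.

For sub-Gaussian covariates, a unit vector $u$ satisfies $\E|\zeta_iX_i^\top u|^p\le v_i(C\sqrt p)^p$ for all $p\ge2$. Bernstein's inequality bounds the deviation of either sum, in direction $u$, by $O(\sqrt{Vx}+x)$ with probability $1-2e^{-x}$. Take $x=Ck$ and a union bound over a $1/2$-net of size $5^d$. Both suprema are suprema of seminorms, so each is at most twice its maximum on the net.

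(ii) Each event $\{\xi X^\top u\ge\norm u/K\}$ has probability at least $1/(2K)$. The VC inequality for halfspaces bounds all the empirical deviations by $O(\sqrt{(d+x)/M})$ with probability $1-e^{-x}$. This proves the first two claims. The last claim follows from Markov's inequality in general, and from Bernstein's inequality for sub-Gaussian covariates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vc}]
Let $W_q$ be the supremum of the absolute deviations over sets with $Q(H)\le q$. The indicator class has envelope $\one_E$. Apply the VC covering bound to measures conditioned on $E$. It shows that the $L_2$ covering numbers, at radius $\eta$ times the norm of the envelope, are at most $(C/\eta)^{O(D)}$.

For such a class and independent, non-identically distributed samples, the maximal inequality of \cite[Lemma SA25]{CFU24} gives
\[
\E W_q\lesssim\sqrt{qD\log(eQ(E)/q)}+D\log(eQ(E)/q)\qquad\text{for }q\le Q(E).
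\]
For larger $q$ we have $W_q=W_{Q(E)}$. In either case $\E W_q\lesssim\Phi(q)$.

Talagrand's inequality, in the form of \cite{KR05}, gives $W_q\le2\E W_q+C(\sqrt{qx}+x)$ with probability $1-2e^{-x}$. Apply it at $q=2^{-j}M$ with $x=CD(j+1)$, and sum the failure probabilities over $j\ge0$. Rounding any $q$ up to this grid changes $\Phi(q)$ by at most a constant factor.
\end{proof}

\end{document}
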